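\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Betti numbers of random nodal sets]
{A short proof of Wigman's theorem on the Betti numbers of random nodal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wigman proved that the Betti numbers of the compact nodal components of a
stationary Gaussian field have a limiting density, and that this density is
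positive for the standard models. We give a short proof. The limit comes from
an exact identity and monotone convergence, its finiteness from a change of
variables in $\nabla\log|F|$, and its positivity from an explicit wave with two
terms. No integral-geometric sandwich, Kac--Rice formula or theorem on waves
with prescribed nodal topology is used. The local law on Riemannian manifolds
also follows, with convergence in mean in place of convergence in probability.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Betti numbers of stationary fields on Euclidean space}

Throughout, $d\ge2$, $B(R)\subseteq\R^d$ is the open ball of radius $R$ about
the origin, and $V_d=\vol B(1)$. Call a $C^2$ function $f$ {\em regular} if $f$
and $\nabla f$ have no common zero. Its nodal set $\Zc_f=f^{-1}(0)$ is then a
hypersurface, whose connected components are the {\em nodal components} of $f$.
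The letter $\gamma$ always denotes a {\em compact} nodal component, and
$\Omega_\gamma$ denotes the bounded open set enclosed by $\gamma$
(Jordan--Brouwer). For $0\le i\le d-1$ we study
\[
\beta_{f;i}(R):=\sum_{\gamma\subseteq B(R)}b_i(\gamma),
\]
where $b_i$ is the $i$th Betti number over a fixed field.

Let $F:\R^d\to\R$ be a centred stationary Gaussian field, and abbreviate
$\beta_i(R)=\beta_{F;i}(R)$. Writing
$\widehat\mu(x)=\int e^{\sqrt{-1}\,\lambda\cdot x}\,d\mu(\lambda)$, we have
$\E[F(x)F(y)]=\widehat\rho(x-y)$, where $\rho$ is the spectral measure of $F$.
The hypotheses on $F$ are those of \cite{W}.

\begin{definition}[Axioms on the spectral measure]\
\begin{enumerate}
\item[$(\rho1)$] $\rho$ is non-atomic.
\item[$(\rho2)$] $\int|\lambda|^p\,d\rho(\lambda)<\infty$ for some $p>6$.
\item[$(\rho3)$] No linear hyperplane contains $\supp\rho$.
\item[$(\rho4)$] $\supp\rho$ has an interior point.
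\end{enumerate}
\end{definition}

{\em Berry's random wave} is the field whose spectral measure is uniform on the
unit sphere $\Sc^{d-1}$; other radii differ by a dilation. It satisfies the
first three axioms, but not the fourth. Our purpose is to reprove the following
result \cite[Theorem 1.2]{W}. The monotonicity in part a and the formula
\eqref{eq:ci} are additions that come with the proof.

\begin{theorem}[Wigman]\label{thm:main}
Suppose that $F$ satisfies $(\rho2)$ and $(\rho3)$, let $0\le i\le d-1$, and put
\begin{equation}\label{eq:ci}
c_i:=\E\Bigg[\sum_{\gamma:\ 0\in\Omega_\gamma}
\frac{b_i(\gamma)}{\vol\Omega_\gamma}\Bigg].
\end{equation}
\begin{enumerate}[a.]
\item The number $c_i$ is finite, and $\E[\beta_i(R)]/\vol B(R)$ is
non-decreasing in $R$ with limit $c_i$. In particular,
$\E[\beta_i(R)]=c_i\vol B(R)+o(R^d)$.
\item If $(\rho1)$ holds as well, then
\[
\lim_{R\to\infty}\E\left[\left|\frac{\beta_i(R)}{\vol B(R)}-c_i\right|\right]=0.
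\]
\item If $F$ satisfies $(\rho4)$, with or without $(\rho1)$, or if $F$ is
Berry's random wave, then $c_i>0$.
\end{enumerate}
\end{theorem}

\subsection{Motivation and background}

For $i=0$ one is counting components, and the law of large numbers is due to
Nazarov and Sodin \cite{NS16}. Their integral-geometric sandwich compares the
count in a large ball with averages of counts in smaller balls. The higher Betti
numbers of random hypersurfaces were estimated by Gayet and Welschinger, from
above by Morse theory \cite{GW16} and from below by barriers \cite{GW14}. They
are harder to handle because the weight $b_i(\gamma)$ of one component is
unbounded.

Wigman's proof has three parts. He bounds $\E[\beta_i(R)]$ by applying the
Kac--Rice formula to the critical points of a distance function on $\Zc_F$. He
obtains the limit from the lower half of the sandwich, used at radii that
nearly attain the upper limit, and mentions the superadditive ergodic theorem
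as another possible route. For positivity he invokes the theorems of
Sarnak--Wigman \cite{SW} and Canzani--Sarnak \cite{CS} that every admissible
diffeomorphism type has positive density. For Berry's wave this last step rests
on Lax--Malgrange approximation and Thom's isotopy theorem; see also \cite{EP}.

Lin \cite{L} later extended the theorem to higher codimension. His upper bound
combines total curvature inequalities with a Kac--Rice formula for integrals
over the zero set. McAuley \cite{Mc} has a different approach to such laws of
large numbers, but it assumes decay of correlations and bounded weights, and so
does not cover the higher Betti numbers.

\subsection{Betti numbers of ensembles on Riemannian manifolds}

Let $\{f_L\}$ be smooth centred Gaussian fields on a compact Riemannian
$d$-manifold $\M$, where $L\to\infty$ along a discrete set. Fix $x\in\M$,
identify $T_x\M$ isometrically with $\R^d$, and let $K_{x,L}$ be the covariance
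of the rescaled field $f_{x,L}(u):=f_L(\exp_x(u/L))$.

\begin{definition}[Smooth local limit]\label{def:lim}
A stationary field $F$ with spectral measure $\rho$ is the {\em smooth local
limit} of $\{f_L\}$ at $x$ if, for every $R>0$,
\begin{enumerate}[(i)]
\item $K_{x,L}(u,v)\to\widehat\rho(u-v)$ uniformly on $B(R)\times B(R)$;
\item the derivatives $\partial_u^\alpha\partial_v^{\alpha'}K_{x,L}$ with
$|\alpha|,|\alpha'|\le3$ are bounded on $B(R)\times B(R)$, uniformly for large
$L$.
\end{enumerate}
\end{definition}

Let $\beta_{i;L}(x,R/L)$ be the sum of the $i$th Betti numbers of those nodal
components of $f_L$ that lie in the geodesic ball of radius $R/L$ about $x$.

\begin{theorem}\label{thm:loc}
Suppose that $\{f_L\}$ has a smooth local limit $F$ at $x$ satisfying
$(\rho1)$--$(\rho3)$. Then for $0\le i\le d-1$, with $c_i$ given by
\eqref{eq:ci},
\[
\lim_{R\to\infty}\limsup_{L\to\infty}
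\E\left[\left|\frac{\beta_{i;L}(x,R/L)}{\vol B(R)}-c_i\right|\right]=0 .
\]
\end{theorem}

This contains \cite[Theorem 1.5]{W}, which asserts convergence in probability.
Convergence in mean is suggested there, but not proved.

\section{Outline of the proofs and discussion}

\subsection{Outline of the proofs}

{\em The limit.} We spread the weight $b_i(\gamma)$ uniformly over
$\Omega_\gamma$. This produces a stationary random density with mean $c_i$.
Each compact component eventually lies in a growing ball, so the expectations
converge by monotone convergence, however large the weights are. Convergence in
mean is then the ordinary ergodic theorem for this one density. The device is
familiar from the number of clusters per vertex in percolation
\cite[Chapter 4]{Gr}. Nazarov and Sodin \cite[\S1.1.3]{NS16} record a closely
related formula for $i=0$: their constant is the expected reciprocal volume of
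the nodal domain containing the origin.

{\em Finiteness.} We apply Morse theory to the nodal {\em domains}, using the
functions $w\cdot x-\log|F(x)|$, and average over $w$. This bounds $\beta_i(R)$
by a Lebesgue integral over $B(R)$ whose integrand has the singularity
$(|F|+|\nabla F|)^{-d}$. The mean is finite because $(F,\nabla F)$ has $d+1$
coordinates. Logarithmic Morse functions on hypersurface complements are
standard in the theory of arrangements (see \cite{BSW}). Averaging over linear
functions is the idea behind the Chern--Lashof inequality \cite{CL} and
Alexandrov's maximum principle. Negative moments of the field and its gradient
are used to control the number of components in \cite{NS16}.

{\em Positivity.} By monotonicity it suffices that $\beta_i(R)\ge1$ with
positive probability for one $R$. We follow the barrier method of
\cite{NS09}, with a shape suggested by the products of spheres in \cite{GW14}.
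However, we never identify a component up to diffeomorphism. A sign pattern
already forces homology in degree $i$, and the wave \eqref{eq:G} has this
pattern. The same wave serves for both cases of part c.

\subsection{Discussion}\label{sec:facts}

The upper bound holds for each sample function and involves no conditioning.
It therefore also bounds a moment of $\beta_i(R)$ of order greater than one,
which is what gives convergence in mean in Theorem \ref{thm:loc}. As in
\cite{W}, unbounded components are not counted. Our barrier does not recover
the finer results of \cite{SW,CS} on individual diffeomorphism types.

Besides Sard's theorem, the area formula and basic homology theory, the proof
of Theorem \ref{thm:main} uses four classical facts.

\begin{enumerate}[(F1)]
\item {\em Bulinskaya's lemma} \cite[Proposition 6.11]{AW}. A $C^2$ random
field $f$ is a.s.\ regular if the vectors $(f(x),\nabla f(x))$ have densities
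bounded uniformly in $x$.

\item {\em Morse's inequality} \cite[Theorem 3.5]{Mi}. If a $C^2$ function on
an open set $D\subseteq\R^d$ has compact sublevel sets and only non-degenerate
critical points, then it has at least $\sum_jb_j(D)$ critical points. (The
$C^2$ case follows from the smooth one by approximation in the strong $C^2$
topology.)

\item {\em The theorems of Fomin--Grenander--Maruyama and Wiener} (see
\cite{NS16}). Under $(\rho1)$, if $\varphi$ is a Borel functional with
$\E|\varphi(F)|<\infty$, then the average of $\varphi(F(x+\cdot))$ over
$x\in B(R)$ tends in mean to $\E[\varphi(F)]$ as $R\to\infty$.

\item The support of a centred Gaussian measure on a separable Banach space is
a closed linear subspace \cite[Theorem 3.6.1]{Bo}.
\end{enumerate}

Axiom $(\rho2)$ is needed only to make $F$ a.s.\ $C^2$, by Kolmogorov's
theorem. Axiom $(\rho3)$ makes the Gaussian vector $(F(0),\nabla F(0))$
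non-degenerate, because
\[
\E\big[(aF(0)+v\cdot\nabla F(0))^2\big]
=\int\big(a^2+(v\cdot\lambda)^2\big)\,d\rho(\lambda).
\]
Hence $F$ is a.s.\ regular by (F1).

\section{Proof of Theorem \ref{thm:main}}

\subsection{Auxiliary lemmas}

Let $W\subseteq\R^d$ be a non-empty compact $d$-dimensional $C^2$ submanifold
with boundary. The Mayer--Vietoris sequence gives
$\widetilde H_i(\partial W)\cong\widetilde H_i(W)\oplus
\widetilde H_i(\R^d\setminus W)$, and the last summand is isomorphic to
$H^{d-1-i}(W)$ by Alexander duality \cite[\S3.3]{H}. Thus
\begin{equation}\label{eq:dual}
b_i(\partial W)=b_i(W)+b_{d-1-i}(W),\qquad 0\le i\le d-1.
\end{equation}
We use this standard identity for both the upper and the lower bound.

\begin{lemma}[Upper bound]\label{lem:upper}
With $\|\cdot\|$ denoting the operator norm, let
\[
Q_f:=\frac{|f|+\|\nabla^2f\|}{|f|+|\nabla f|}.
\]
\begin{enumerate}[a.]
\item Every regular function $f$ on $B(R)$ satisfies
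\[
\beta_{f;i}(R)\le\frac{2^{d+1}}{V_d}\int_{B(R)}Q_f(x)^d\,dx .
\]
\item Let $f$ be a centred $C^2$ Gaussian field. Suppose that, at a point $x$,
the density of $(f,\nabla f)$ and the number $\E[f^2+\|\nabla^2f\|^2]$ are at
most $M$. Then $\E[Q_f(x)^s]\le C(d,s,M)<\infty$ for $0<s<d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
a. Let $\Dc$ be the family of components $D$ of $\{f\ne0\}$ with
$\overline D\subseteq B(R)$. Since $f$ changes sign across $\Zc_f$, each
$\overline D$ is a compact manifold, homotopy equivalent to its interior $D$,
whose boundary is a union of nodal components. Every $\gamma\subseteq B(R)$
lies in the boundary of some $D\in\Dc$, namely the domain adjacent to $\gamma$
inside $\Omega_\gamma$. By \eqref{eq:dual},
\[
\beta_{f;i}(R)\le\sum_{D\in\Dc}b_i(\partial D)\le2\sum_{D\in\Dc}\sum_jb_j(D).
\]

Put $g=\log|f|$ on $\{f\ne0\}$. By Sard's theorem, almost every $w\in\R^d$ is
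a regular value of the $C^1$ map $\nabla g=\nabla f/f$. For such $w$ the
function $w\cdot x-g(x)$ has only non-degenerate critical points, and it tends
to $+\infty$ at the boundary of each $D\in\Dc$. So (F2) gives
\[
\beta_{f;i}(R)\le2\,\#\{x\in B(R):\ f(x)\ne0,\ \nabla g(x)=w\}.
\]
Integrate over $|w|<1$. By the area formula,
\[
V_d\,\beta_{f;i}(R)\le
2\int_{B(R)\cap\{|\nabla f|<|f|\}}|\det\nabla^2g|\,dx .
\]
On the domain of integration,
\[
\|\nabla^2g\|=\left\|\frac{\nabla^2f}{f}-\frac{\nabla f\otimes\nabla f}{f^2}\right\|
\le\frac{\|\nabla^2f\|+|f|}{|f|}\le2Q_f ,
\]
so the integrand is at most $(2Q_f)^d$.

b. Fix $t$ with $s<t<d+1$. At the point $x$ we have
\[
\E\big[(|f|+|\nabla f|)^{-t}\big]\le
1+M\int_{\{v\in\R^{d+1}:\ |v|<1\}}|v|^{-t}\,dv<\infty .
\]
The numerator of $Q_f(x)$ is a norm of a centred Gaussian vector, so each of
its moments is bounded in terms of $d$ and $M$. H\"older's inequality, with
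exponent $t/s$ on the factor $(|f|+|\nabla f|)^{-s}$, finishes the proof.
\end{proof}

\begin{lemma}[Barrier]\label{lem:barrier}
Let $k,m\ge1$ with $k+m=d$, and write points of $\R^d$ as
$(y,z)\in\R^k\times\R^m$. There exist numbers $0<r_1<r_2$ and $r_3>0$, and a
finite signed measure $\sigma$ on $\Sc^{d-1}$, such that $G=\widehat\sigma$ is
real, positive on $S$ and negative on $\partial T$, where
\[
S:=\{|y|=r_1,\ z=0\}\ \subseteq\ T:=\{0<|y|<r_2,\ |z|<r_3\}.
\]
\end{lemma}

\begin{proof}
Let $\psi_n(|\cdot|)$ be the Fourier transform of the uniform probability
measure on $\Sc^{n-1}\subseteq\R^n$. Thus $\psi_1=\cos$, and in general
$\psi_n(t)$ is a multiple of $t^{1-n/2}J_{n/2-1}(t)$. We need only that
$\psi_n(0)=1$ and that $\psi_n$ takes both signs at arbitrarily large $t$.

Let $t_0$ be the first positive zero of $\psi_m$, and choose $r_3>t_0$ with
$\psi_m(r_3)<0$. Put $a'=t_0/r_3\in(0,1)$ and $a=\sqrt{1-a'^2}$. Choose
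$0<r_1<r_2$ with $\psi_k(ar_1)<0<\psi_k(ar_2)$, and for $\epsilon>0$ set
\begin{equation}\label{eq:G}
G(y,z):=\epsilon\,\psi_m(|z|)-\psi_k(a|y|)\,\psi_m(a'|z|).
\end{equation}
The two terms are Fourier transforms of measures on $\{0\}\times\Sc^{m-1}$ and
on $a\Sc^{k-1}\times a'\Sc^{m-1}$, both of which lie in $\Sc^{d-1}$. On $S$ we
have $G=\epsilon-\psi_k(ar_1)>0$.

At a point of $\partial T$, either $|z|=r_3$, or else $|z|<r_3$ and
$|y|\in\{0,r_2\}$. The product $\psi_k(a|y|)\psi_m(a'|z|)$ vanishes in the
first case and is positive in the second. So $G<0$ at the points of
$\partial T$ where $\psi_m(|z|)<0$. The other points of $\partial T$ form a
compact set on which $|z|<r_3$. There the product has a positive minimum, so
$G<0$ once $\epsilon$ is small.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
Let $F$ be as in Theorem \ref{thm:main}c and $0\le i\le d-1$. Then
$\E[\beta_i(R)]>0$ for some $R$.
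\end{lemma}

\begin{proof}
Taking $W=\overline{\Omega_\gamma}$ in \eqref{eq:dual} shows that
$\beta_{d-1}=\beta_0$, so we may assume $i\le d-2$. Apply Lemma
\ref{lem:barrier} with $k=i+1$, so that $S$ is an $i$-sphere.

Let $X\subseteq C(\overline T)$ be the support of the law of
$F|_{\overline T}$. If a finite signed measure $\mu$ on $\overline T$
annihilates $X$, then
\[
0=\E\bigg[\Big(\int F\,d\mu\Big)^2\bigg]=\int|\widehat\mu|^2\,d\rho ,
\]
so $\widehat\mu=0$ on $\supp\rho$. It follows that $\widehat\mu=0$ on
$\Sc^{d-1}$. Indeed, for Berry's wave this sphere is $\supp\rho$, while under
$(\rho4)$ the real-analytic function $\widehat\mu$ vanishes identically. Hence
$\int G\,d\mu=\int\widehat\mu\,d\sigma=0$. By (F4) and the Hahn--Banach
theorem, $G\in X$.

Therefore, with positive probability, $F$ is regular, positive on $S$ and
negative on $\partial T$. On this event $W=\{F\ge0\}\cap T$ is a compact
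manifold whose boundary is a union of nodal components. It contains $S$, and
$(y,z)\mapsto(r_1y/|y|,0)$ retracts it onto $S$. If $T\subseteq B(R)$, then
\eqref{eq:dual} gives
\[
\beta_i(R)\ge b_i(\partial W)\ge b_i(W)\ge b_i(S)\ge1. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
For an open set $U\subseteq\R^d$ define
\[
\Phi_U(x):=\sum_{\gamma\subseteq U:\ x\in\Omega_\gamma}
\frac{b_i(\gamma)}{\vol\Omega_\gamma}\in[0,\infty],
\qquad \Phi:=\Phi_{\R^d},
\]
so that $c_i=\E[\Phi(0)]$. These quantities are measurable. Indeed, by the
implicit function theorem, a compact nodal component of a regular function
persists as a nearby isotopic copy under perturbations that are $C^1$-small
near it. So $\Phi_U(x)$ is lower semicontinuous in $(F,x)$, as $F$ ranges over
the regular functions with the $C^1_{\mathrm{loc}}$ topology.

If $\gamma\subseteq B(R)$, then $\Omega_\gamma\subseteq B(R)$. Integrating term
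by term, we get the identity
\begin{equation}\label{eq:identity}
\beta_i(R)=\int_{B(R)}\Phi_{B(R)}(x)\,dx .
\end{equation}

a. By stationarity, $\Phi_U(x)$ has the same law as $\Phi_{U-x}(0)$. Take
expectations in \eqref{eq:identity} and substitute $x=Ry$:
\[
\frac{\E[\beta_i(R)]}{\vol B(R)}
=\frac1{V_d}\int_{B(1)}\E\big[\Phi_{R\cdot(B(1)-y)}(0)\big]\,dy .
\]
For $y\in B(1)$ the set $B(1)-y$ is a convex neighbourhood of the origin, so
its dilates increase to $\R^d$. Hence $\Phi_{R\cdot(B(1)-y)}(0)\uparrow\Phi(0)$
as $R\uparrow\infty$, and by monotone convergence
\[
\frac{\E[\beta_i(R)]}{\vol B(R)}\ \uparrow\ c_i .
\]
By Lemma \ref{lem:upper} and stationarity,
$c_i\le2^{d+1}V_d^{-1}\,\E[Q_F(0)^d]<\infty$.

b. Let $A_R$ be the average of $\Phi$ over $B(R)$. Then $\E[A_R]=c_i$, and
$A_R\ge\beta_i(R)/\vol B(R)$ by \eqref{eq:identity}. Therefore
\[
\E\left[\left|\frac{\beta_i(R)}{\vol B(R)}-c_i\right|\right]
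\le\left(c_i-\frac{\E[\beta_i(R)]}{\vol B(R)}\right)+\E\big[|A_R-c_i|\big].
\]
The first term tends to $0$ by part a, and the second by (F3).

c. By part a, $c_i\ge\E[\beta_i(R)]/\vol B(R)$ for every $R$. Now apply Lemma
\ref{lem:lower}.
\end{proof}

\section{Proof of Theorem \ref{thm:loc}}

We follow the perturbative scheme of \cite{NS16,W}, adding the moment bound
from Lemma \ref{lem:upper}. The next lemma is a standard case of Thom's isotopy
theorem.

\begin{lemma}[Stability]\label{lem:stab}
Let $R>1$, let $f$ be regular on $B=\overline{B(R+3)}$, and let $g\in C^2(B)$.
If $\|g-f\|_{C^1(B)}$ is small enough, then
\[
\beta_{f;i}(R-1)\le\beta_{g;i}(R)\le\beta_{f;i}(R+1).
\]
\end{lemma}

\begin{proof}
Put $h=g-f$, $f_t=f+th$ and $N_t=f_t^2+|\nabla f_t|^2$ for $0\le t\le1$. Fix a
smooth cutoff $\chi$, compactly supported in $B(R+3)$ and equal to $1$ on
$B(R+2)$. If $h$ is small in $C^1(B)$, then $N_t\ge\frac12\min_BN_0>0$ on $B$,
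and the $C^1$ vector field $-\chi h\nabla f_t/N_t$ has length less than $1$.
Its flow from time $0$ to time $1$ is then a diffeomorphism $\Psi$ of $\R^d$
with
\[
\Psi(B(R-1))\subseteq B(R)\subseteq\Psi(B(R+1)).
\]
A trajectory $p_t$ starting in $B(R+1)$ stays where $\chi=1$, so along it
\[
\frac{d}{dt}f_t(p_t)=h-\frac{h|\nabla f_t|^2}{N_t}
=\frac{hf_t}{N_t}\cdot f_t(p_t).
\]
The coefficient $hf_t/N_t$ is bounded, so $f(p_0)=0$ if and only if
$g(p_1)=0$. Thus $\Psi$ maps $\Zc_f\cap B(R+1)$ homeomorphically onto
$\Zc_g\cap\Psi(B(R+1))$. It matches the compact components of these two sets,
and both inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Fix $R>1$, and write $B=\overline{B(R+3)}$ and $g_L=f_{x,L}$. For large $L$ the
map $u\mapsto\exp_x(u/L)$ embeds $B$ in $\M$ and takes $B(R)$ onto the geodesic
ball of radius $R/L$. Hence $\beta_{i;L}(x,R/L)=\beta_{g_L;i}(R)$, and we must
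estimate the mean of
\[
Y_L:=\left|\frac{\beta_{g_L;i}(R)}{\vol B(R)}-c_i\right| .
\]

By Definition \ref{def:lim} and the Arzel\`a--Ascoli theorem, the covariance
matrix of $(g_L(u),\nabla g_L(u))$ converges, uniformly for $u\in B$, to the
non-degenerate covariance matrix of $(F(0),\nabla F(0))$. So for large $L$ the
field $g_L$ is a.s.\ regular by (F1), and Lemma \ref{lem:upper}b applies on $B$
with $M$ independent of $L$. Fix $1<q<1+1/d$. Lemma \ref{lem:upper} and
Jensen's inequality give
\[
\E\big[\beta_{g_L;i}(R)^q\big]\le
C\int_{B(R)}\E\big[Q_{g_L}(u)^{dq}\big]\,du\le C',
\]
with $C$ and $C'$ independent of $L$. The variables $Y_L$, for large $L$, are
therefore uniformly integrable.

Next, Definition \ref{def:lim}(ii) bounds $\E[|\partial^\alpha g_L(0)|^2]$ and
gives $\E[|\partial^\alpha g_L(u)-\partial^\alpha g_L(v)|^2]\le C|u-v|^2$ for
$|\alpha|\le2$ and $u,v\in B$. As the increments are Gaussian, Kolmogorov's
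tightness criterion shows that the laws of the $g_L$ are tight in $C^2(B)$. By
Definition \ref{def:lim}(i) they converge to the law of $F|_B$. By Skorokhod's
representation theorem we may assume that $g_L\to F$ a.s.\ in $C^2(B)$; see
\cite{K} for both results. Lemma \ref{lem:stab} now gives, almost surely,
\[
\limsup_{L\to\infty}Y_L\le
\sum_{\pm}\left|\frac{\beta_i(R\pm1)}{\vol B(R)}-c_i\right| .
\]
Uniform integrability yields $\limsup_L\E[Y_L]\le\E[\limsup_LY_L]$. The latter
tends to $0$ as $R\to\infty$ by Theorem \ref{thm:main}b, since
$\vol B(R\pm1)/\vol B(R)\to1$.
\end{proof}

\end{document}
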